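# Maximal Vectors in Tensor Powers of $\mathfrak{sl}_n$ by an Exchange of Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Benkart and Doty's decomposition of $\mathfrak{sl}_n^{\otimes k}$ into explicit irreducible submodules for $n\ge 2k$, and of their multiplicity formula. The proof rests on one linear relation among the coefficients of a maximal vector and needs only basic highest weight theory. It also gives a better bound on $n$ for each individual highest weight, and it recovers the description of the centralizer algebra by derangements.

## Introduction

Decomposing a finite-dimensional module for a complex simple Lie algebra amounts to finding a basis of its maximal vectors. Candidates are often easy to write down, and the difficulty is to show that none has been missed. For the $k$th tensor power of the adjoint module $\mathfrak{sl}_n$, with $n\ge 2k$, Benkart and Doty [BD, Thms. 1.17 and 2.2] found such a basis and counted it. In this note we reprove both results (Theorems 1.11 and 2.1). For the highest weight given by partitions $\lambda,\mu$ of $r$ with $p$ and $q$ parts, we need only $n\ge p+q+k-r$. In particular, if $D_k$ denotes the number of derangements of $k$ letters, the trivial module occurs $D_k$ times once $n\ge k$, and the adjoint module occurs $D_{k+1}$ times once $n\ge k+1$.

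The proof in [BD] starts from the decomposition of the mixed tensor space $V^{\otimes k}\otimes (V^*)^{\otimes k}$, which it quotes from [BCHLLS]. That space has been analyzed by means of characters and tableaux ([H], [St]), traceless tensors and the walled Brauer algebra ([K], [BCHLLS], [RS]), and the invariant theory of vectors and covectors [Sh]. The later computations of the adjoint multiplicities in [IKS, App. A] and [P] also take the structure of mixed tensors as known.

We assume nothing about mixed tensors, and we use no characters, tensor product rule, or Schur–Weyl duality. Their place is taken by Lemma 1.4, which looks at a single coefficient of the equation $E_{ab}w=0$. It shows that an index occurring on both sides of a term of a maximal vector $w$ can be exchanged for an unused index. It follows that $w$ is determined by certain specified coefficients, and the decomposition can be read off from them.

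Two ideas behind the argument are borrowed. For invariants, it is classical to work with the coefficients having distinct indices (compare [G, Ch. 6] and [KMS, §24]). Tange [T] reduces questions about highest weight vectors for $GL_n$ to $GL_p\times GL_q$, by a different method. The maximal vectors themselves are those of [BCHLLS] and [BD], and the inclusion–exclusion count in Section 2 is that of [BD]. Our contribution is the proof that these vectors form a basis.

In Section 3 we obtain the results of [BD] on the centralizer algebra from the case $r=0$ of the same argument.

## §1. The Maximal Vectors

Let $\mathfrak g=\mathfrak{gl}_n(\mathbb C)$ with $n\ge2$. Let $V$ be the natural module, with basis $v_1,\dots,v_n$, and let $v_1^*,\dots,v_n^*$ be the dual basis of $V^*$. The matrix units act by

$$E_{ab}v_i=\delta_{bi}\,v_a,\qquad E_{ab}v_i^*=-\delta_{ai}\,v_b^*. \tag{1.1}$$

A weight vector is *maximal* if every $E_{ab}$ with $a<b$ kills it. For partitions $\lambda,\mu$ with at most $n$ parts in all, $(\lambda,\mu)$ denotes the dominant weight $\sum_a\lambda_a\epsilon_a-\sum_b\mu_b\epsilon_{n+1-b}$, and $L(\lambda,\mu)$ is the irreducible module with that highest weight.

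Put $M=V^{\otimes k}\otimes(V^*)^{\otimes k}$. The identity matrix acts on $M$ as zero, so it makes no difference whether we decompose under $\mathfrak g$ or under $\mathfrak{sl}_n$. For a submodule $X$ of $M$, let $X_{\lambda,\mu}$ be its space of maximal vectors of weight $(\lambda,\mu)$. Complete reducibility gives

$$X\cong\bigoplus_{\lambda,\mu}X_{\lambda,\mu}\otimes L(\lambda,\mu). \tag{1.2}$$

Thus, as $w$ runs through bases of the spaces $X_{\lambda,\mu}$, the modules $U(\mathfrak g)w$ are irreducible and $X$ is their direct sum.

The space $M$ has $k$ *left slots* and $k$ *right slots*. Pairing the $j$th left slot with the $j$th right slot through $v_a\otimes v_b^*\mapsto E_{ab}$ identifies $M$ with $\mathfrak{gl}_n^{\otimes k}$. The contraction $c_{s,t}$ replaces $v_a\otimes v_b^*$, in left slot $s$ and right slot $t$, by $\delta_{ab}\sum_\ell v_\ell\otimes v_\ell^*$. The $\mathfrak g$-map

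$$e=\prod_{j=1}^k\Big(\mathrm{id}-\frac1n\,c_{j,j}\Big) \tag{1.3}$$

takes the traceless part of each matrix factor. It therefore projects $M$ onto $eM=\mathfrak{sl}_n^{\otimes k}$.

A *monomial* is a basis tensor $v_{i_1}\otimes\cdots\otimes v_{i_k}\otimes v_{j_1}^*\otimes\cdots\otimes v_{j_k}^*$. The $i$'s are its *left indices* and the $j$'s are its *right indices*. We write $w(x)$ for the coefficient of the monomial $x$ in $w\in M$, and we say that $x$ *occurs* in $w$ if $w(x)\ne0$.

**Lemma 1.4.** *Let the monomial $x$ occur in a maximal vector $w$. Suppose that the index $a$ appears on both sides of $x$ and the index $b$ on neither. Then some monomial obtained from $x$ by changing one left $a$ and one right $a$ to $b$ also occurs in $w$.*

*Proof.* Suppose $a<b$, and form $z$ from $x$ by changing one right $a$ to $b$. This is the only $b$ in $z$. By (1.1), the coefficient of $z$ in $E_{ab}w$ is therefore

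$$-w(x)+\sum_{z'}w(z'),$$

where $z'$ runs over the monomials obtained from $z$ by changing one left $a$ to $b$. Since $E_{ab}w=0$, some $w(z')$ is nonzero. If $b<a$, use $E_{ba}$ and interchange left and right. $\square$

The coefficient of $\epsilon_a$ in the weight of a monomial is the number of left $a$'s minus the number of right $a$'s. Hence every dominant weight of $M$ has the form $(\lambda,\mu)$ with $\lambda,\mu\vdash r$ and $0\le r\le k$. Fix such partitions, with $p$ and $q$ parts respectively. Put $d=k-r$ and assume

$$n\ge p+d+q. \tag{1.5}$$

This holds for all $\lambda,\mu$ when $n\ge2k$, because $p+d+q\le k+r$. The following three sets of indices are then disjoint:

- the *low* indices $1,\dots,p$;
- the *markers* $p+1,\dots,p+d$;
- the *high* indices $n-q+1,\dots,n$.

Let $P$ be the span of the $v_a$ with $a$ low, let $Q$ be the span of the $v_a^*$ with $a$ high, and put $K=P^{\otimes r}\otimes Q^{\otimes r}$. This is a module for the subalgebra $\mathfrak l=\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ formed by the low and high diagonal blocks. Let $H$ be its space of $\mathfrak l$-maximal vectors of weight $(\lambda,\mu)$. These vectors are also $\mathfrak g$-maximal in $V^{\otimes r}\otimes(V^*)^{\otimes r}$, since any $E_{ab}\notin\mathfrak l$ with $a<b$ kills both $P$ and $Q$. For $r=0$ we have $H=K=\mathbb C$.

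A *matching* is a set $\pi=\{(s_1,t_1),\dots,(s_d,t_d)\}$, where $s_1<\dots<s_d$ are left slots and $t_1,\dots,t_d$ are distinct right slots. It is *deranged* if $s_i\ne t_i$ for all $i$. A monomial has *type $\pi$* if it carries the marker $p+i$ in slots $s_i$ and $t_i$ for each $i$, low indices in the other left slots, and high indices in the other right slots. We attach two linear maps to $\pi$.

- The map $\iota_\pi:K\to M$ inserts the invariant $\sum_\ell v_\ell\otimes v_\ell^*$ in each pair of slots $(s_i,t_i)$. It places the factors of its argument, in order, in the remaining slots.
- The map $\rho_\pi:M\to K$ deletes the marked factors from each monomial of type $\pi$. It kills all other monomials.

Inserting invariants preserves weights and maximality. The map $\rho_\pi$ commutes with $\mathfrak l$, because in each slot it is the coordinate projection onto $P$, onto $Q$, or onto a marker coordinate. Hence

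$$\iota_\pi H\subseteq M_{\lambda,\mu},\qquad \rho_\pi M_{\lambda,\mu}\subseteq H. \tag{1.6}$$

In a monomial of type $\pi$, left slot $s$ and right slot $t$ carry the same index only if $(s,t)\in\pi$. So $\rho_\pi$ kills the image of $\iota_\sigma$ for $\sigma\ne\pi$, and the image of $c_{j,j}$ for $(j,j)\notin\pi$. Clearly $\rho_\pi\iota_\pi=\mathrm{id}$. If $(j,j)\in\pi$, then $\iota_\pi$ puts the identity matrix in the $j$th matrix factor. Consequently,

$$\rho_\pi\iota_\sigma=\delta_{\pi\sigma}\,\mathrm{id},\qquad \rho_\pi e=\rho_\pi\ \text{ if $\pi$ is deranged},\qquad e\,\iota_\pi=0\ \text{ if it is not}. \tag{1.7}$$

**Lemma 1.8.** *If $0\ne w\in M_{\lambda,\mu}$, then $\rho_\pi w\neq0$ for some matching $\pi$.*

*Proof.* Among the monomials occurring in $w$, choose $x$ with as many different markers as possible. Let $\nu_a$ be the smaller of the numbers of left $a$'s and right $a$'s in $x$. Then $x$ has $\nu_a+\lambda_a$ left $a$'s and $\nu_a+\mu_{n+1-a}$ right $a$'s, where the partitions are padded with zeros. In particular, $\sum_a\nu_a=k-r=d$.

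Suppose that one of the $d$ markers, say $b$, is missing from $x$. Then there is either a marker $a$ with $\nu_a\ge2$ or a non-marker $a$ with $\nu_a\ge1$. Lemma 1.4 gives a monomial occurring in $w$ that contains $b$ and all the markers of $x$. This contradicts the choice of $x$.

So $\nu_a=1$ for every marker, and $\nu_a=0$ for every other index. If we rename the markers so that they increase along the left slots, $x$ becomes a monomial of some type $\pi$. This renaming fixes $w$. Indeed, $w$ is a maximal vector of weight zero for the block $\mathfrak{gl}_d$ belonging to the markers, so it spans a trivial module and is fixed by $GL_d$, including the permutation matrices. Hence $\rho_\pi w\ne0$. $\square$

**Proposition 1.9.** *Assume (1.5). Then*

$$M_{\lambda,\mu}=\bigoplus_{\pi}\iota_\pi H,\qquad (eM)_{\lambda,\mu}=\bigoplus_{\pi\ \mathrm{deranged}}e\,\iota_\pi H,$$

*and each summand is an isomorphic image of $H$.*

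*Proof.* By (1.6), the summands lie in the stated spaces. By (1.7), the map $\rho_\pi$ recovers $u_\pi$ from a sum $\sum_\sigma\iota_\sigma u_\sigma$. For deranged $\pi$ it also recovers $u_\pi$ from $\sum_\sigma e\,\iota_\sigma u_\sigma$. This proves directness and the last assertion.

If $w\in M_{\lambda,\mu}$, then $w-\sum_\pi\iota_\pi\rho_\pi w$ lies in $M_{\lambda,\mu}$ and is killed by every $\rho_\pi$. Lemma 1.8 gives

$$w=\sum_\pi\iota_\pi\rho_\pi w .$$

If moreover $w\in eM$, apply $e$. The left side is unchanged, and on the right only the deranged matchings survive. $\square$

It remains to name a basis of $H$, and this involves only ordinary tensors. For a standard tableau $T$ with entries $1,\dots,r$, let $\alpha_T$ be the sum of its row group $R_T$ and $\beta_T$ the signed sum of its column group. The Young symmetrizer $y_T=\alpha_T\beta_T$ acts by permuting slots. Let $x_T$ be the tensor with $v_a$ in the slots listed in row $a$ of $T$, and let $x_T^*$ be the tensor with $v_{n+1-a}^*$ in those slots. We use the following textbook fact (see [W, Ch. IV], or Remark 1.12 below).

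> **(1.10)** The vectors $y_Tx_T$, for $T$ standard of shape $\lambda$, form a basis of the $\mathfrak{gl}_p$-maximal vectors of weight $\lambda$ in $P^{\otimes r}$.

The same statement applies to $Q$ with the ordered basis $v_n^*,v_{n-1}^*,\dots$, on which $-E_{n+1-b,\,n+1-a}$ acts as the $(a,b)$ matrix unit. The two blocks of $\mathfrak l$ act on separate factors of $K$. So the vectors $y_Tx_T\otimes y_{T^*}x_{T^*}^*$, with $T,T^*$ standard of shapes $\lambda,\mu$, form a basis of $H$. Proposition 1.9 and (1.2) now give the main result.

**Theorem 1.11.**

1. *Let $\lambda,\mu\vdash r\le k$ satisfy (1.5). The vectors*
$$w_{\pi,T,T^*}=e\,\iota_\pi\big(y_Tx_T\otimes y_{T^*}x_{T^*}^*\big),$$
*where $\pi$ is a deranged matching with $k-r$ pairs and $T,T^*$ are standard of shapes $\lambda,\mu$, form a basis of the maximal vectors of weight $(\lambda,\mu)$ in $\mathfrak{sl}_n^{\otimes k}$. Each generates a submodule isomorphic to $L(\lambda,\mu)$.*

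2. *If $n\ge2k$, then*
$$\mathfrak{sl}_n^{\otimes k}=\bigoplus_{r=0}^k\ \bigoplus_{\lambda,\mu\vdash r}\ \bigoplus_{\pi,T,T^*}U(\mathfrak g)\,w_{\pi,T,T^*}.$$

These are exactly the summands of [BD, Thm. 1.17]. To translate, let $n\ge2k$ and renumber the entries of $T$ and $T^*$, in order, by the slots that $\pi$ leaves unused. Put $y=y_Ty_{T^*}c_{s_1,t_1}\cdots c_{s_d,t_d}$. Let $x'$ be the monomial with index $r+i$ in slots $s_i$ and $t_i$, and with $x_T\otimes x_{T^*}^*$ in the other slots. Then $w_{\pi,T,T^*}=eyx'$. Since $\pi$ is deranged, every $c_{j,j}$ kills $x'$, so $ex'=x'$. As $e$ and $y$ commute with $\mathfrak g$, the summand is

$$U(\mathfrak g)eyx'=eU(\mathfrak g)yx'=eye\,U(\mathfrak g)x'.$$

**Remark 1.12.** For completeness we recall a direct proof of (1.10). Up to the order of the slots, $\beta_Tx_T$ is a tensor product of vectors $v_1\wedge\dots\wedge v_m$, so $y_Tx_T$ is maximal.

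Let $h_\lambda$ be the dimension of the space in (1.10), and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. If $\sum_a u_a\otimes v_a$ is maximal of weight $\lambda$, then by (1.1) the last nonzero $u_a$ is maximal of weight $\lambda-\epsilon_a$. Thus $h_\lambda\le\sum h_{\lambda-\epsilon_a}$, summed over those $\lambda-\epsilon_a$ that are partitions. By induction, $h_\lambda\le f^\lambda$.

For independence, note that $\beta_S\alpha_T=0$ if two entries share a column of $S$ and a row of $T$. Otherwise $x_T$ has distinct indices on each column of $S$. Since $x_T$ and $x_S$ have the same sum of indices, $x_T$ is then a rearrangement of $x_S$ within those columns, and so $x_T\ge x_S$ lexicographically. Next, for the inner product making the monomials orthonormal,

$$\langle y_Sx_S,x_S\rangle=|R_S|,\qquad \langle\beta_Sy_Sx_S,x_S\rangle=\|y_Sx_S\|^2/|R_S|>0 .$$

Given a nontrivial relation among the $y_Tx_T$, take the tableau $S$ appearing in it with $x_S$ largest. Applying $\beta_S$ leaves exactly one nonzero term, a contradiction.

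## §2. Multiplicities

By Theorem 1.11, the multiplicity of $L(\lambda,\mu)$ is $f^\lambda f^\mu$ times the number of deranged matchings with $k-r$ pairs. To form a matching containing $j$ prescribed pairs $(s,s)$, we choose the $r$ unused slots on each side and then match the remaining $k-r-j$ slots. There are $\binom{k-j}{r}^2(k-r-j)!$ ways to do this, and inclusion–exclusion yields the formula of [BD, Thm. 2.2].

**Theorem 2.1.** *Let $\lambda,\mu\vdash r\le k$ have $p$ and $q$ parts. If $n\ge p+q+k-r$, and in particular if $n\ge2k$, the multiplicity of $L(\lambda,\mu)$ in $\mathfrak{sl}_n^{\otimes k}$ is*

$$m^k_{\lambda,\mu}=f^\lambda f^\mu\sum_{j=0}^{k-r}(-1)^j\binom kj\binom{k-j}{r}^2(k-r-j)!\,. \tag{2.2}$$

For $r=0$, a deranged matching is a derangement $s_i\mapsto t_i$ of $\{1,\dots,k\}$. For $r=1$, it leaves one left slot $s$ and one right slot $t$ unused. Adjoining $s\mapsto k+1\mapsto t$ is then a bijection onto the derangements of $\{1,\dots,k+1\}$. Therefore

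$$m^k_{\emptyset,\emptyset}=D_k\quad(n\ge k),\qquad m^k_{(1),(1)}=D_{k+1}\quad(n\ge k+1). \tag{2.3}$$

**Example.** For $k=3$ and $r=0,1,2,3$, there are $2,9,6,1$ deranged matchings. Theorem 2.1 shows that $\mathfrak{sl}_3^{\otimes3}$ contains the trivial module twice and the $27$-dimensional module $L((2),(2))$ six times, although $n<2k$. Some bound on $n$ is necessary, since the invariants of $\mathfrak{sl}_2^{\otimes3}$ have dimension $1<D_3$.

## §3. The Centralizer Algebra

Assume $n\ge2k$, and let $\mathcal C=\operatorname{End}_{\mathfrak g}(\mathfrak{sl}_n^{\otimes k})=e\operatorname{End}_{\mathfrak g}(M)\,e$.

A diagram of the walled Brauer algebra $B_{k,k}(n)$ has a top row and a bottom row, each with $k$ left and $k$ right vertices. Its edges match the top left and bottom right vertices bijectively with the top right and bottom left ones. The diagram acts on $M$ by a matrix indexed by monomials. To find an entry, write the output monomial on the top row and the input monomial on the bottom row. The entry is $1$ if the indices agree along every edge, and $0$ otherwise. As in [BD], a *forbidden pair* is an edge joining the $j$th left and $j$th right vertices of one row.

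The trace form identifies $\operatorname{End}(M)$ with $M\otimes M=\mathfrak{gl}_n^{\otimes2k}$, and $\operatorname{End}_{\mathfrak g}(M)$ with the invariants of that module. The diagrams become the vectors $\iota_\pi(1)$, where $\pi$ matches all $2k$ left slots with all $2k$ right slots. The diagrams without forbidden pairs correspond to the deranged $\pi$. Because $e$ is self-adjoint for the trace form, the map $\psi\mapsto e\psi e$ becomes the projection $e\otimes e$ onto $\mathfrak{sl}_n^{\otimes2k}$.

Now apply Proposition 1.9 with $2k$ in place of $k$ and $r=0$. Condition (1.5) reads $n\ge2k$, and we obtain [BD, Prop. 3.3].

**Proposition 3.1.** *For $n\ge2k$, the action on $M$ identifies $B_{k,k}(n)$ with $\operatorname{End}_{\mathfrak g}(M)$, and hence $eB_{k,k}(n)e$ with $\mathcal C$. The elements $e\Delta e$, for diagrams $\Delta$ without forbidden pairs, form a basis of $\mathcal C$. In particular, $\dim\mathcal C=D_{2k}$.*

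Finally, we recover [BD, Thms. 3.5 and 3.6].

**Theorem 3.2.** *For $n\ge2k$, the nonzero spaces $eM_{\lambda,\mu}$, with $\lambda,\mu\vdash r\le k$, are the irreducible $\mathcal C$-modules, each listed once. They have dimensions $m^k_{\lambda,\mu}$, and as a module for $\mathcal C\times\mathfrak g$,*

$$\mathfrak{sl}_n^{\otimes k}\cong\bigoplus_{r=0}^k\ \bigoplus_{\lambda,\mu\vdash r}eM_{\lambda,\mu}\otimes L(\lambda,\mu).$$

*The space $eM_{\lambda,\mu}$ is zero only when $k=1$ and $r=0$.*

*Proof.* Since $e$ is a $\mathfrak g$-linear projection, $eM_{\lambda,\mu}=(eM)_{\lambda,\mu}$. By (1.2) and Schur's lemma, $\mathcal C$ is the direct sum of the matrix algebras $\operatorname{End}(eM_{\lambda,\mu})$. This gives everything but the last sentence. For $k\ge2$, any $k-r$ pairs $(s,\sigma(s))$ taken from a $k$-cycle $\sigma$ form a deranged matching. For $k=1$, only the empty matching is deranged. $\square$
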